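\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Asymptotic densities of anisotropic ballistic L\'evy walks in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the long time density of ballistic L\'evy walks in any dimension $d$, for any velocity distribution with a finite moment of order $\gamma$, where $0<\gamma<1$ is the tail exponent of the flight times. One formula covers the velocity model, both jump models, and other ways of performing a step. We prove that the finite time propagators converge to it in total variation. For the velocity model with finitely many velocities we locate all points where the density diverges or jumps. It is continuous at a point if and only if $m(1+\gamma)>d+1$, where $m$ is the least number of velocities of which the point is a weighted average. We give the exponents and amplitudes of the singularities. For continuously distributed directions we find the exact profile at the ballistic front, and a family of anisotropic walks with elementary densities.
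\end{abstract}
\maketitle

\section{Introduction}

Many particles travel along straight segments whose directions are dictated by their surroundings. A periodic array of scatterers leaves only a few corridors open, and an external field makes some headings more likely than others. L\'evy walks describe such motion by independent flights, with durations drawn from a probability density function (pdf) with a tail $\psi(\tau)\sim\tau^{-1-\gamma}$ \cite{RMP}. For $0<\gamma<1$ a few flights fill most of the observation time. The cloud of particles then expands ballistically, and its shape depends on the whole velocity distribution.

In one dimension this shape was calculated by Froemberg, Schmiedeberg, Barkai and Zaburdaev \cite{FSBZ}, who built on Refs.~\cite{GL,RB} and treated the velocity, wait-first and jump-first models. For the velocity model an equivalent result is known in the theory of random means \cite{JLP}. Magdziarz and Zorawik solved the isotropic walk of constant speed in every dimension \cite{MZ}. Bystrik and Denisov solved one anisotropic case, the planar XY model with four velocities, by a method that separates the two axes \cite{BD}. They noted that for some values of $\gamma$ the density diverges on the axes and at the front, and deferred the analysis. For general velocity distributions, weak limit theorems are available \cite{SH,MSSZ,WTW}, as is a representation through the potential density of a $(d+1)$-dimensional stable process \cite{MSSZ}. That potential density is itself not known explicitly. Related multivariate laws occur for occupation times on several rays \cite{BPY} and for the mean and variance of a Pitman--Yor measure \cite{DF}.

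In this paper we solve the problem without any symmetry assumption. We express the asymptotic density directly through the velocity distribution in every dimension, and show that it is the limit of the finite time densities, which weak convergence does not guarantee. We then determine its singularities in the velocity model. Those of the XY model turn out to be the simplest members of a hierarchy with $\lfloor d/2\rfloor$ critical values of $\gamma$. For continuously distributed directions the interior singularities are absent, and the divergence at the front obeys a simple law.

\section{Models}

A particle starts at the origin of $\mathbb{R}^d$ at time zero. Flight $j$ has duration $\tau_j$, drawn from a pdf $\psi$, and velocity $v_j\in\mathbb{R}^d$, drawn from a distribution $h$. All these variables are independent. Angular brackets denote averages over $h$, and $\E$ denotes a full expectation. After $j$ flights the time and position are $T_j=\sum_{l\le j}\tau_l$ and $R_j=\sum_{l\le j}\tau_lv_l$. For $T_j\le t<T_{j+1}$ we set
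\begin{equation}
X(t)=R_j+\tau_{j+1}v_{j+1}\,F\!\left(\frac{t-T_j}{\tau_{j+1}}\right),
\label{model}
\end{equation}
where $F$ is a continuous real function on $[0,1]$ that describes how a step is performed. The wait-first, jump-first and velocity models (subscripts w, j and v) are $F=0$, $F=1$ and $F(\theta)=\theta$. The choice $F(\theta)=\theta^\eta$ gives the accelerated or decelerated flights of Ref.~\cite{AR}, with linear coupling.

We make three assumptions. First, with a suitable unit of time,
\begin{equation}
\int_t^\infty\psi(\tau)\,d\tau\simeq\frac{t^{-\gamma}}{\Gamma(1-\gamma)},\qquad 0<\gamma<1,
\label{tail}
\end{equation}
where $\simeq$ means that the ratio tends to one. Second, $\langle|v|^\gamma\rangle<\infty$. Third, $h$ is not concentrated on an affine hyperplane, so that the problem is truly $d$-dimensional. The distribution $h$ may be discrete, singular or unbounded. We write
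\begin{equation}
c=\gamma/\Gamma(1-\gamma),
\end{equation}
use principal branches of all powers, and let $C$ denote positive constants that may change from line to line.

\section{Propagators}

\subsection{Fourier-Laplace transform and scaling limit}

Let $G(k,s)=\int_0^\infty e^{-st}\,\E e^{-ik\cdot X(t)}dt$, and let $\hat\psi$ be the Laplace transform of $\psi$. We sum over the number of completed flights and write the time spent in the unfinished flight as $\theta\tau$. This gives
\begin{equation}
G(k,s)=\frac{-\int_0^1\big\langle\hat\psi'\big(s\theta+iF(\theta)\,k\cdot v\big)\big\rangle\,d\theta}{1-\langle\hat\psi(s+ik\cdot v)\rangle}.
\label{MW}
\end{equation}
The scaled position $X(t)/t$ converges in distribution to a random vector $Y$ (see Appendix A), and for $\mathrm{Re}\,s>0$
\begin{equation}
\E\frac{1}{s+ik\cdot Y}=\frac{\gamma\int_0^1\big\langle\big(s\theta+iF(\theta)\,k\cdot v\big)^{\gamma-1}\big\rangle\,d\theta}{\Lambda(s,k)},
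\label{limit}
\end{equation}
where $\Lambda(s,k)=\langle(s+ik\cdot v)^\gamma\rangle$.

The convergence holds in a much stronger sense. We prove in Appendix B that $Y$ has a pdf $\Phi$ and that
\begin{equation}
\lim_{t\to\infty}\sup_B\left|\Pr\left(\frac{X(t)}{t}\in B\right)-\int_B\Phi(y)\,dy\right|=0,
\label{TV}
\end{equation}
with the supremum taken over all Borel sets. Thus the singular part of the propagator, such as its ballistic peaks, loses all its weight, and the rescaled density of the remainder converges to $\Phi$ in $L^1$. No smoothness of $\psi$ or $h$ is needed.

\subsection{Inversion in $d$ dimensions}

For a unit vector $n$ and $\mathrm{Im}\,z>0$ define
\begin{equation}
A_n(z)=\langle(z-n\cdot v)^\gamma\rangle,\qquad S_n(z)=\E\frac{1}{z-n\cdot Y}.
\end{equation}
Setting $k=n$ and $s=-iz$ in Eq.~(\ref{limit}) gives
\begin{equation}
S_n(z)=\frac{\gamma}{A_n(z)}\int_0^1\big\langle\big(\theta z-F(\theta)\,n\cdot v\big)^{\gamma-1}\big\rangle\,d\theta .
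\label{S}
\end{equation}
In the three standard models the integral over $\theta$ is elementary:
\begin{equation}
\begin{gathered}
S_n^{\rm v}(z)=\frac{1}{\gamma}\,\partial_z\ln A_n(z),\qquad
S_n^{\rm w}(z)=\frac{z^{\gamma-1}}{A_n(z)},\\
S_n^{\rm j}(z)=\frac{A_n(z)-A_n(i0)}{zA_n(z)} .
\end{gathered}
\label{three}
\end{equation}

To recover $\Phi$ we use the classical decomposition into plane waves \cite{John}, whose radial version underlies Ref.~\cite{MZ}. Consider
\begin{equation}
\Phi_\epsilon(y)=\int\frac{d^dk}{(2\pi)^d}\,e^{ik\cdot y-\epsilon|k|}\,\E e^{-ik\cdot Y}.
\end{equation}
This is the convolution of $\Phi$ with the Poisson kernel of width $\epsilon$. As $\epsilon\to0$ it therefore converges to $\Phi$ in $L^1$, almost everywhere, and at every point of continuity \cite{SW}. The integral converges absolutely. Write $k=\lambda n$ and $z=n\cdot y+i\epsilon$. The radial integral is
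\begin{equation*}
\E\int_0^\infty\lambda^{d-1}e^{i\lambda(z-n\cdot Y)}d\lambda=i(-i\partial_z)^{d-1}S_n(z).
\end{equation*}
We arrive at the general solution
\begin{equation}
\Phi(y)=-\frac{1}{(2\pi i)^d}\lim_{\epsilon\to0}\oint\partial_z^{\,d-1}S_n(z)\Big|_{z=n\cdot y+i\epsilon}dn ,
\label{main}
\end{equation}
where $dn$ is the surface element of the unit sphere and $S_n$ is given by Eq.~(\ref{S}).

For $d=1$ the sphere consists of two points, and Eq.~(\ref{main}) becomes $-\pi^{-1}\mathrm{Im}\,S_{+1}(y+i0)$. With Eq.~(\ref{three}) this reproduces the results of Ref.~\cite{FSBZ}.

\subsection{Jump and velocity models}

For the standard models the limit in $\epsilon$ can be carried out. In the closed upper half plane the argument of $(z-n\cdot v)^\gamma$ lies in $[0,\pi\gamma]$. Hence
\begin{equation}
|A_n(z)|\ge\cos(\pi\gamma/2)\,\langle|z-n\cdot v|^\gamma\rangle>0 ,
\end{equation}
where positivity follows from our third assumption. So $\ln A_n(z)$ is jointly continuous in $n$ and $z$ up to the real axis. The boundary value is
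\begin{equation}
\begin{gathered}
A\equiv A_n(n\cdot y+i0)=a_-+e^{i\pi\gamma}a_+,\\
a_\pm=\big\langle\max\{0,\pm n\cdot(v-y)\}^\gamma\big\rangle .
\end{gathered}
\label{apm}
\end{equation}

On functions of $n\cdot y+i\epsilon$ we have $\partial_z=n\cdot\nabla$ and $\partial_z^2=\Delta$. We move the derivatives out of the integral in Eq.~(\ref{main}), use that $\Phi_\epsilon$ is real, and let $\epsilon\to0$. For even $d$ this gives
\begin{equation}
\Phi_{\rm v}=\frac{(-1)^{d/2+1}}{\gamma(2\pi)^d}\,\Delta^{d/2}\oint\ln|A|\,dn ,
\label{even}
\end{equation}
and for odd $d$
\begin{equation}
\Phi_{\rm v}=\frac{(-1)^{(d+1)/2}}{\gamma(2\pi)^d}\,\Delta^{(d-1)/2}\,\nabla\cdot\oint n\,\arg A\,dn .
\label{odd}
\end{equation}
The integrands are continuous, and the derivatives are understood in the sense of distributions. In particular, every planar velocity model has the density
\begin{equation}
\Phi_{\rm v}=\frac{\Delta}{8\pi^2\gamma}\oint\ln\!\left(a_+^2+a_-^2+2a_+a_-\cos\pi\gamma\right)dn .
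\label{planar}
\end{equation}

As a check, take the planar Cauchy distribution $h=(2\pi)^{-1}(1+|v|^2)^{-3/2}$, for which $A_n(z)=(z+i)^\gamma$. The integral in Eq.~(\ref{planar}) equals $4\pi\gamma\ln[(1+\sqrt{1+|y|^2})/2]$, and its Laplacian gives $\Phi_{\rm v}=h$. This is correct, because weighted averages of independent Cauchy vectors are again Cauchy.

For the jump models, Eq.~(\ref{three}) gives $|S_n(z)|\le C|z|^{\gamma-1}$ on bounded sets, since $z^\gamma$ is H\"older continuous of order $\gamma$. This bound is locally integrable, so the same steps apply. With $S=S_n^{\rm w,j}(n\cdot y+i0)$ we obtain, for example,
\begin{equation}
\begin{aligned}
\Phi_{\rm w,j}&=\frac{1}{4\pi^2}\,\nabla\cdot\oint n\,\mathrm{Re}\,S\,dn &&(d=2),\\
\Phi_{\rm w,j}&=\frac{1}{8\pi^3}\,\Delta\oint\mathrm{Im}\,S\,dn &&(d=3).
\end{aligned}
\end{equation}

The rest of the paper concerns the velocity model, for which a second representation is useful. Let $(\tau_j,v_j)$ now be the points of a Poisson process with intensity $c\,\tau^{-1-\gamma}d\tau\,h(dv)$, and put $(Z_0,Z)=\sum_j\tau_j(1,v_j)$. Then, in distribution,
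\begin{equation}
Y=Z/Z_0 .
\label{ratio}
\end{equation}
This is the ratio representation known from the generalized arcsine laws \cite{Lamperti,BPY,PY}. We verify it in Appendix C.

\section{Results for Discrete Velocities}

\subsection{Singularities of the density}

Let $h$ give probabilities $p_l>0$ to distinct velocities $v_1,\dots,v_N$. The density is supported on their convex hull $\Pi$, whose boundary is the ballistic front. For $y_0\in\Pi$ let $m$ be the least number of velocities whose convex hull contains $y_0$, and set
\begin{equation}
\kappa=m(1+\gamma)-d-1 .
\label{kappa}
\end{equation}
We approach $y_0$ from inside $\Pi$ along $y_0+\delta e$, with $\delta\to0^+$. The unit vector $e$ must not be parallel to any hyperplane that is spanned by velocities and contains $y_0$. The following statements are proved in Appendix D.

(i) If $\kappa>0$, then $\Phi_{\rm v}$ is finite and continuous at $y_0$.

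(ii) If $\kappa<0$, or if $y_0$ is on the front and $\kappa$ is arbitrary, then
\begin{equation}
\Phi_{\rm v}(y_0+\delta e)\simeq K\delta^{\kappa},\qquad 0<K<\infty .
\label{power}
\end{equation}

(iii) If $\kappa=0$ and $y_0$ is an interior point, then
\begin{equation}
\Phi_{\rm v}(y_0+\delta e)\simeq K_0\ln(1/\delta),\qquad 0<K_0<\infty .
\label{log}
\end{equation}

These cases are exhaustive, so the density is continuous at $y_0$ if and only if $m(1+\gamma)>d+1$. Points with $m\le(d+1)/2$ are always singular, and those with $m=d+1$ never are. For each of the remaining $\lfloor d/2\rfloor$ values of $m$, the points of that type become regular once $\gamma$ exceeds
\begin{equation}
\gamma_m=(d+1-m)/m .
\end{equation}
The exponent has a simple meaning. The particle ends within $\delta$ of a simplex of $m$ velocities when $m$ flights each outlast the rest by a factor $1/\delta$. This has a probability of order $\delta^{m\gamma}$, which is spread over $d+1-m$ transverse dimensions.

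To give the amplitudes, let $J$ run over the sets of $m$ velocities whose hull contains $y_0$. Each is a simplex, and $y_0=\sum_{l\in J}u_lv_l$ with $u_l>0$ and $\sum u_l=1$. Let $V_J$ be $(m-1)!$ times its volume, with $V_J=1$ for $m=1$, and define
\begin{equation}
b_J=\frac{c^m}{V_J}\prod_{l\in J}p_l\,u_l^{-1-\gamma}.
\end{equation}
Let $\pi_J$ be the orthogonal projection onto the $d+1-m$ directions normal to the simplex. Let $q_J$ be the stable pdf on that space with Fourier transform $\exp\{-\langle[ik\cdot(v-y_0)]^\gamma\rangle\}$. Then
\begin{equation}
\begin{aligned}
K&=\sum_Jb_J\int_0^\infty\rho^{-1-\kappa}\,q_J(\rho\,\pi_Je)\,d\rho,\\
K_0&=\sum_Jb_J\,q_J(0).
\end{aligned}
\label{K}
\end{equation}

The amplitudes have a closed form on the walls $m=d$, where $\kappa=d\gamma-1$. Suppose that $y_0$ lies in just one hyperplane spanned by velocities, and let $e=n$ be its normal. With $b=\sum_Jb_J$, and with $A$ and $a_+$ from Eq.~(\ref{apm}) taken at $y_0$,
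\begin{align}
K&=-\frac{b\,(d-1)!\,\Gamma(1-d\gamma)}{\pi\gamma}\,\mathrm{Im}\,A^{-d} &&(d\gamma<1),\nonumber\\
K_0&=-\frac{b\,d!}{\pi}\,\mathrm{Im}\,A^{-d} &&(d\gamma=1),\label{wall}\\
K&=\frac{b\,d!}{\Gamma(1+d\gamma)\,a_+^d} &&(\text{front}).\nonumber
\end{align}
The last line holds for all $\gamma$.

\subsection{Square and cubic models}

The XY model \cite{ZFDB,BD} has four equally likely unit velocities along the coordinate axes. Consider a point $(y_1,0)$ with $0<|y_1|<1$. Here $b=c^24^\gamma(1-y_1^2)^{-1-\gamma}/8$ and $A=(1+e^{i\pi\gamma})/4$. For $\gamma<1/2$ and $y_2\to0$, Eq.~(\ref{wall}) gives
\begin{equation}
\Phi_{\rm v}\simeq\frac{\gamma\,4^\gamma\,\Gamma(1-2\gamma)\tan(\pi\gamma/2)}{\pi\,\Gamma(1-\gamma)^2}\,\frac{|y_2|^{2\gamma-1}}{(1-y_1^2)^{1+\gamma}} .
\end{equation}
For $\gamma=1/2$ it gives
\begin{equation}
\Phi_{\rm v}\simeq\frac{\ln(1/|y_2|)}{\pi^2(1-y_1^2)^{3/2}} .
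\end{equation}
For $\gamma>1/2$ the density is continuous there. At the front in the first quadrant, for every $\gamma$,
\begin{equation}
\Phi_{\rm v}\simeq\frac{c^2}{2^{1+2\gamma}\,\Gamma(1+2\gamma)}\,\frac{(1-y_1-y_2)^{2\gamma-1}}{(y_1y_2)^{1+\gamma}} .
\end{equation}
At $\gamma=1/2$ the axes are thus singular, while the front is a finite step of height $(y_1y_2)^{-3/2}/16\pi$. This explains the observation of Ref.~\cite{BD} that the axes are singular for both $\gamma=0.35$ and $\gamma=0.5$, but the front only for $\gamma=0.35$.

In the cubic model, with six velocities, $\Pi$ is an octahedron. The exponent is $\gamma-3$ at its vertices and $2\gamma-2$ on its edges and on the coordinate axes, so these are singular for all $\gamma$. On the rest of the coordinate planes and faces it is $3\gamma-1$, and the transition occurs at $\gamma=1/3$.

\section{Results for Continuous Directions}

\subsection{The ballistic front}

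Now let $d\ge2$ and $|v|=1$, and let the directions have a continuous pdf $h(v)$ on the sphere. We show in Appendix E that $\Phi_{\rm v}(y)\le C(1-|y|)^{\gamma-1}$ throughout the unit ball, so there are no interior divergences. Moreover, for every unit vector $n$,
\begin{equation}
\lim_{y\to n}(1-|y|)^{1-\gamma}\,\Phi_{\rm v}(y)=\frac{\sin\pi\gamma}{\pi}\,\frac{h(n)}{\langle(1-n\cdot v)^\gamma\rangle}.
\label{front}
\end{equation}
The exponent is that of the one-dimensional Lamperti law, whatever the dimension. The angular profile is not simply $h(n)$. The denominator measures how far the other flights pull the particle back from the front, and it favors directions aligned with typical velocities.

\subsection{Walks with elementary densities}

Equation (\ref{ratio}) has a symmetry that produces new solutions from known ones. Let $h$ have bounded support. Take an invertible linear map of space-time that sends $(1,v)$ to $L(v)\,(1,P(v))$, with $L>0$ on that support. It turns a flight $(\tau,v)$ into $(\tau L(v),P(v))$ and the ratio $Y$ into $P(Y)$. The Poisson intensity keeps its form, with $h$ replaced by the image under $P$ of $L^\gamma h$. The normalization $\langle L^\gamma\rangle$ is absorbed by rescaling all durations, which leaves the ratio unchanged. Hence $P(Y)$ is the scaled position of the walk whose velocities are $P(v)$, with $v$ drawn from $L^\gamma h/\langle L^\gamma\rangle$.

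Choose a Lorentz boost with velocity $\beta$, where $|\beta|<1$:
\begin{equation*}
L(y)=1-\beta\cdot y,\qquad P(y)=\frac{y_\parallel-\beta+\sqrt{1-|\beta|^2}\,y_\perp}{L(y)} .
\end{equation*}
Here $y_\parallel$ and $y_\perp$ are the parts of $y$ parallel and normal to $\beta$. With $D=(1-|\beta|^2)(1-|y|^2)$ we have $|P(y)|^2=1-D/L^2$. The Jacobian of $P$ is $(1-|\beta|^2)^{(d+1)/2}L^{-d-1}$ in the ball, and is proportional to $L^{1-d}$ on the sphere. The distribution of directions
\begin{equation}
h(v)\propto(1-\beta\cdot v)^{-(d-1+\gamma)}
\label{hb}
\end{equation}
is therefore mapped to the uniform one, and
\begin{equation}
\Phi_{\rm v}(y)=\frac{(1-|\beta|^2)^{(d+1)/2}}{L^{d+1}}\,\Phi_{\rm iso}\Big(\sqrt{1-D/L^2}\Big).
\label{boost}
\end{equation}

The isotropic density $\Phi_{\rm iso}(r)$ is elementary in all odd dimensions \cite{MZ}, so the same holds for these arbitrarily strongly biased walks. For $d=3$ and $\gamma=1/2$ one has $\Phi_{\rm iso}=3(7-3r^2)/[2\pi^2\sqrt{1-r^2}\,(1+3r^2)^2]$, which gives
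\begin{equation}
\Phi_{\rm v}(y)=\frac{3(1-|\beta|^2)^2\,(4L^2+3D)}{2\pi^2L\sqrt D\,(4L^2-3D)^2}.
\end{equation}
At the front this expression and Eq.~(\ref{front}) both yield the amplitude $3(1-|\beta|^2)^{3/2}/(8\sqrt2\,\pi^2L^3)$.

\section{Discussion}

The asymptotic density of a ballistic L\'evy walk is given, in any dimension and for any anisotropy, by one angular integral, Eq.~(\ref{main}). The one-dimensional, isotropic and XY solutions are special cases. By Eq.~(\ref{TV}), the formula predicts the probability of every set, with an error that vanishes uniformly over all sets.

The geometry of the velocities appears most clearly in the singularities. A finite set of velocities imprints the simplices that it spans on the density, and these imprints fade one dimension at a time as $\gamma$ grows. A continuous distribution of directions leaves only the divergence at the front.

Some questions remain open. We have not obtained a rate in Eq.~(\ref{TV}), and we have classified singularities only for the velocity model and for two classes of velocity distributions. Couplings that are not linear break the ballistic scaling and are outside the reach of Eq.~(\ref{main}).

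\appendix

\section{Scaling Limit}

If $\varphi$ is bounded and continuous, with $\varphi(u)=O(u)$ at zero, Eq.~(\ref{tail}) implies
\begin{equation*}
t^\gamma\int_0^\infty\varphi(\tau/t)\psi(\tau)\,d\tau\to c\int_0^\infty\varphi(u)u^{-1-\gamma}du .
\end{equation*}
Indeed, the rescaled tails converge, and the range $\tau<\eta t$ contributes $O(\eta^{1-\gamma})$. Taking $\varphi=1-e^{-\omega u}$ and $\varphi=ue^{-\omega u}$ gives
\begin{align}
t^\gamma[1-\hat\psi(\omega/t)]&\to\omega^\gamma &&(\mathrm{Re}\,\omega\ge0),\label{A1}\\
-t^{\gamma-1}\hat\psi'(\omega/t)&\to\gamma\omega^{\gamma-1} &&(\mathrm{Re}\,\omega>0).\label{A2}
\end{align}
The left sides are bounded in modulus by $C|\omega|^\gamma$ and $C(\mathrm{Re}\,\omega)^{\gamma-1}$, respectively. This follows from $|1-e^{-x}|\le\min(2,|x|)$ for $\mathrm{Re}\,x\ge0$ and from $xe^{-x}\le1-e^{-x}$ for $x\ge0$. By dominated convergence, $t^{-1}G(k/t,s/t)$ tends to the right side of Eq.~(\ref{limit}).

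The existence of $Y$ follows by the argument of Refs.~\cite{SH,MSSZ}. By Eq.~(\ref{A1}), for $j\simeq\eta t^\gamma$ the vector $(T_j,R_j)/t$ converges in distribution to a vector $(Z_0(\eta),Z(\eta))$ with transform $e^{-\eta\Lambda(s,k)}$. For random walks, such convergence implies convergence of the paths to the corresponding L\'evy process in the Skorokhod topology (Theorem 16.14 of Ref.~\cite{Kal}).

The stable subordinator $Z_0(\eta)$ is strictly increasing, and almost surely it jumps from strictly below level one to strictly above it \cite{Bertoin}. At such a path, the values just before and just after the passage depend continuously on the path. By Eq.~(\ref{model}), $X(t)/t$ is a continuous function of these values, so it converges to some $Y$. Then $X(ut)/t$ converges to $uY$, and
\begin{equation*}
\frac1tG\!\left(\frac kt,\frac st\right)=\int_0^\infty\! e^{-su}\,\E e^{-ik\cdot X(ut)/t}du\to\E\frac{1}{s+ik\cdot Y}.
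\end{equation*}
This proves Eq.~(\ref{limit}).

\section{Convergence of Densities}

We first prove a local limit theorem for a fixed number of flights, by Gnedenko's Fourier method \cite{GK}. Let $\mu$ be the law of $\tau w$, where $w=(1,v)$, and let $\hat\mu$ be its Fourier transform. Equation (\ref{A1}) and its bound give
\begin{equation*}
1-\hat\mu(\xi)=\langle(i\xi\cdot w)^\gamma\rangle+o(|\xi|^\gamma)\qquad(\xi\to0).
\end{equation*}
The real part of the first term is $\cos(\pi\gamma/2)\langle|\xi\cdot w|^\gamma\rangle$, which is at least $C|\xi|^\gamma$ by our third assumption. Hence $|\hat\mu(\xi)|\le e^{-C|\xi|^\gamma}$ in some ball $|\xi|\le\xi_0$.

With positive probability, $d+1$ samples of $w$ are linearly independent. Since $\tau$ has a pdf, we can write $\mu^{*(d+1)}=\mu_1+\mu_2$ with positive measures, where $\mu_1$ has a bounded density and mass $a>0$. For $|\xi|\ge\xi_0$ the Riemann--Lebesgue lemma gives $|\hat\mu_1|+|\hat\mu_2|\le\vartheta<1$.

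Take $j=(d+1)l\simeq\eta t^\gamma$. The positive measure $\mu^{*j}-\mu_2^{*l}$ has a density and mass $1-(1-a)^l$. Its transform is bounded by $e^{-Cj|\xi|^\gamma}+(1-a)^l$ for $|\xi|\le\xi_0$, and by $l\vartheta^{l-1}|\hat\mu_1|$ elsewhere, with $\hat\mu_1\in L^2$. Rescaling by $t$ multiplies squared $L^2$ norms by $t^{d+1}$, which is negligible against the exponentially small factors.

Dominated convergence and Plancherel's theorem now show that the rescaled density converges in $L^2$ to the pdf $q_\eta(u,x)$ of $(Z_0(\eta),Z(\eta))$. The masses tend to one, so by Scheff\'e's lemma it also converges in $L^1$. Thus $(T_j,R_j)/t$ converges in total variation.

On the event $T_j\le t$ we have $X(t)=R_j+X'(t-T_j)$, where $X'$ is an independent copy of the walk. Up to a vanishing error in total variation, this event contributes to the law of $X(t)/t$ the density
\begin{equation}
\int_0^1\E\,q_\eta\!\left(u,\,y-\frac{X'((1-u)t)}{t}\right)du .
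\label{B1}
\end{equation}
For almost every $u$, the map $x\mapsto q_\eta(u,\cdot-x)$ is bounded and continuous with values in $L^1(\mathbb R^d)$. Its norm is integrable in $u$. Since $X'((1-u)t)/t$ converges in distribution, the density (\ref{B1}) converges in $L^1$ as $t\to\infty$.

The omitted event has limiting probability $\Pr(Z_0(\eta)>1)$, which tends to zero with $\eta$. The laws of $X(t)/t$ are therefore Cauchy in total variation. Their limit is approximated arbitrarily well by measures with densities, so it has a density itself. This proves Eq.~(\ref{TV}).

\section{Ratio Representation}

The Poisson sum satisfies $\E e^{-sZ_0-ik\cdot Z}=e^{-\Lambda(s,k)}$, and $\Lambda$ is homogeneous of degree $\gamma$. For $\mathrm{Re}\,s>0$,
\begin{align*}
\E\frac{1}{s+ik\cdot Z/Z_0}&=\int_0^\infty\E\big[Z_0e^{-\lambda(sZ_0+ik\cdot Z)}\big]d\lambda\\
&=\int_0^\infty\lambda^{\gamma-1}\,\partial_s\Lambda\,e^{-\lambda^\gamma\Lambda}d\lambda=\frac{\partial_s\Lambda}{\gamma\Lambda}.
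\end{align*}
This is Eq.~(\ref{limit}) for $F(\theta)=\theta$. It fixes the Stieltjes transforms of all projections, and hence the law.

\section{Singularities for Discrete Velocities}

Put $w_l=(1,v_l)$. Then $(Z_0,Z)=\sum_l\sigma_lw_l$ with independent $\sigma_l>0$ satisfying $\E e^{-\lambda\sigma_l}=e^{-p_l\lambda^\gamma}$. Their pdfs $f_l$ are continuous, are positive for $\sigma>0$, and vanish faster than any power at zero. At infinity $f_l(\sigma)\simeq cp_l\sigma^{-1-\gamma}$ \cite{Zol}. By Eq.~(\ref{ratio}),
\begin{gather}
\Phi_{\rm v}(y)=\int_0^\infty r^d\,q(r,ry)\,dr,\label{D1}\\
q(x)=\int\delta^{(d+1)}\Big(x-\sum_l\sigma_lw_l\Big)\prod_lf_l(\sigma_l)\,d\sigma_l .\nonumber
\end{gather}

Call a set $B$ of $d+1$ indices a basis if the corresponding $w_l$ are linearly independent. Integrating the delta function over these variables gives
\begin{equation}
q(x)=|\det w_B|^{-1}\,\E\prod_{l\in B}f_l(\sigma_l^*),
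\label{D2}
\end{equation}
where the $\sigma_l^*$ solve the linear constraint and the average is over the other $\sigma_l$. We may split the integration region into parts and use a different basis in each.

Equation (\ref{D2}) shows that $q$ is bounded and continuous. It also shows that $q$ is positive in the interior of the cone generated by the $w_l$, since interior points are combinations with all coefficients positive. The same holds for $q_J$ and the vectors $\pi_J(v_l-y_0)$.

The order $r^{-m(1+\gamma)}$ of the decay of $q$ along a fixed ray is known from the work of Hiraba and Watanabe \cite{HW}. We need bounds that are uniform in the direction, and the exact constant, so we derive both.

\emph{Bounds.} For $x=(r,ry)$ we have $\sum\sigma_l=r$ and $y=\sum(\sigma_l/r)v_l$. If $\sigma_l\le\eta r$ for all $l$ outside a set $I$, and $N\eta<1$, then $y$ is within $N\eta\,\mathrm{diam}\,\Pi$ of the hull of the velocities in $I$.

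Call $l$ long if $\sigma_l>\eta r$. Fix $\eta$ smaller than all the $u_l$, and so small that for $y$ near $y_0$ the hull of the long velocities must contain $y_0$. This is possible because there are finitely many hulls. By Carath\'eodory's theorem and the definition of $m$, at least $m$ long vectors $w_l$ are independent. Completing them to a basis in Eq.~(\ref{D2}) gives, for all $y$ near $y_0$,
\begin{equation}
q(r,ry)\le C(1+r)^{-m(1+\gamma)} .
\label{D3}
\end{equation}
For $\kappa>0$, dominated convergence in Eq.~(\ref{D1}) proves (i).

Now let $m\le d$ and $y=y_0+\delta e$. This point is at distance at least $C\delta$ from every hyperplane spanned by velocities. For a small fixed $\eta'$, the indices with $\sigma_l>\eta'\delta r$ must therefore contain a basis. Completing the $m$ long indices within this set improves Eq.~(\ref{D3}) to
\begin{equation}
q(r,ry)\le C(1+r)^{-m(1+\gamma)}(1+\delta r)^{-(d+1-m)(1+\gamma)} .
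\label{D4}
\end{equation}

If $y_0$ is on the front, take a supporting hyperplane of $\Pi$ through it. Every velocity off this hyperplane has $\sigma_l\le C\delta r$, and so is not long when $\delta$ is small. Every basis contains such a velocity. Hence, for any $M>0$,
\begin{equation}
q(r,ry)\le C_M(1+r)^{-m(1+\gamma)}(\delta r)^M .
\label{D5}
\end{equation}

\emph{Limit.} Define $H(r,\zeta)=r^{m(1+\gamma)}q(r,ry_0+\zeta)$. We claim that as $r\to\infty$ and $\zeta\to\zeta_0$,
\begin{equation}
H(r,\zeta)\to\sum_Jb_J\,q_J(\pi_J\zeta_0).
\label{D6}
\end{equation}
Regions with more than $m$ long indices contribute $O(r^{-\gamma})$ to $H$. Indeed, an extra long index costs a factor $O(r^{-1-\gamma})$ if it belongs to the chosen basis and $O(r^{-\gamma})$ if it does not. In the remaining regions the long indices form exactly one of the sets $J$.

Complete $J$ to a basis $B$, and fix the $\sigma_l$ outside $B$. For $l\in J$ we have $\sigma_l^*=ru_l+O(1)$, so $r^{1+\gamma}f_l(\sigma_l^*)\to cp_lu_l^{-1-\gamma}$. For $l\in B\setminus J$ the $\sigma_l^*$ do not depend on $r$, and they solve the projected constraint $\sum\sigma_l\pi_J(v_l-y_0)=\pi_J\zeta$. Also
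\begin{equation*}
|\det w_B|=V_J\,\big|\det[\pi_J(v_l-y_0)]_{l\in B\setminus J}\big| .
\end{equation*}
On this region $r^{m(1+\gamma)}\prod_{l\in B}f_l(\sigma_l^*)$ is bounded. Dominated convergence and the analog of Eq.~(\ref{D2}) for $q_J$ then give Eq.~(\ref{D6}).

\emph{Asymptotics.} Substituting $r=\rho/\delta$ in Eq.~(\ref{D1}) gives
\begin{equation}
\Phi_{\rm v}(y_0+\delta e)=\delta^\kappa\int_0^\infty\rho^{-1-\kappa}H(\rho/\delta,\rho e)\,d\rho .
\label{D7}
\end{equation}
By Eq.~(\ref{D4}) the integrand is $O(\rho^{-1-(d+1)\gamma})$ for $\rho>1$, uniformly in $\delta$. For $\rho<1$ it has an integrable bound by Eq.~(\ref{D3}) if $\kappa<0$, and by Eq.~(\ref{D5}) on the front. Equation (\ref{D6}) now proves (ii), with $K$ as in Eq.~(\ref{K}). We have $K>0$ because $y_0+\delta e$ is interior to $\Pi$, which makes $\pi_Je$ interior to the projected cone.

For $\kappa=0$ the ranges $\rho<\delta$ and $\rho>1$ give bounded contributions. In between we put $\rho=\delta^{1-\theta}$ and obtain
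\begin{equation*}
\ln(1/\delta)\int_0^1H(\delta^{-\theta},\delta^{1-\theta}e)\,d\theta .
\end{equation*}
The integrand is bounded, and it tends to $K_0$ by Eq.~(\ref{D6}). At an interior point the projected cone is the whole space, so $K_0>0$. This proves (iii).

\emph{Walls.} For $m=d$ and a single hyperplane, all the $q_J$ equal
\begin{equation*}
q_J(\rho)=\frac1\pi\,\mathrm{Re}\int_0^\infty\exp\!\big(ik\rho-e^{-i\pi\gamma/2}Ak^\gamma\big)dk .
\end{equation*}
For $d\gamma<1$ we multiply by $\rho^{-d\gamma}e^{-\epsilon\rho}$ and integrate over $\rho$ first, which produces $\Gamma(1-d\gamma)(\epsilon-ik)^{d\gamma-1}$. We then let $\epsilon\to0$ and use
\begin{equation*}
\int_0^\infty k^{d\gamma-1}e^{-\lambda k^\gamma}dk=\frac{(d-1)!}{\gamma\lambda^d}.
\end{equation*}
This gives the first line of Eq.~(\ref{wall}). The same integral at $d\gamma=1$ gives $q_J(0)$, and hence the second line. On the front $a_-=0$, and $q_J$ is the pdf of a positive variable $\sigma$ with $\E e^{-\lambda\sigma}=e^{-a_+\lambda^\gamma}$. The third line then follows from
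\begin{equation}
\E\,\sigma^{-\nu}=\frac{\Gamma(1+\nu/\gamma)}{\Gamma(1+\nu)}\,a_+^{-\nu/\gamma}\qquad(\nu>0).
\label{neg}
\end{equation}

\section{Front for Continuous Directions}

We single out the longest flight $(\tau,v)$ in Eq.~(\ref{ratio}). By the Mecke formula for Poisson processes \cite{LP}, for bounded measurable $\varphi$,
\begin{equation*}
\E\varphi(Y)=\E\int_M^\infty\frac{c\,d\tau}{\tau^{1+\gamma}}\oint h(v)\,\varphi\!\left(\frac{Z+\tau v}{Z_0+\tau}\right)dv .
\end{equation*}
On the right, $(Z_0,Z)$ is the full Poisson sum and $M$ is its longest duration.

Put $Y'=Z/Z_0$, $W=\tau/(Z_0+\tau)$ and $\chi=1-v\cdot Y'$. The argument of $\varphi$ is $y=Y'+W(v-Y')$. Almost surely $|Y'|<1$. Each $y\ne Y'$ in the open ball then determines a unique pair $(W,v)$, and $dy=W^{d-1}\chi\,dW\,dv$. Changing variables gives the density
\begin{equation}
\Phi_{\rm v}(y)=c\,\E\!\left[\frac{h(v)\,(1-W)^{\gamma-1}}{Z_0^\gamma\,W^{d+\gamma}\,\chi}\,\mathbf 1_{\tau>M}\right].
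\label{E1}
\end{equation}
Since $1-|Y'|^2\le2\chi$,
\begin{align}
1-|y|^2&=(1-W)^2(1-|Y'|^2)+2W(1-W)\chi\nonumber\\
&\le2(1-W)\chi .
\label{E2}
\end{align}
Also $Z_0\chi\ge Z_0-|Z|$, and $W^{-1}\le1+Z_0/M$ when $\tau>M$. The bracket in Eq.~(\ref{E1}), multiplied by $[(1-|y|^2)/2]^{1-\gamma}$, is therefore at most
\begin{equation}
(\max h)\,(Z_0-|Z|)^{-\gamma}\,(1+Z_0/M)^{d+\gamma}.
\label{E3}
\end{equation}
Both random factors have finite moments of all orders, as we now check.

For the first, choose two spherical caps of positive probability that are a positive distance apart. Every unit vector $n$ is at least half this distance from one of them. Thus
\begin{equation*}
Z_0-|Z|=\min_n\sum_j\tau_j(1-n\cdot v_j)\ge C\min(\sigma_1,\sigma_2),
\end{equation*}
where $\sigma_{1,2}$ are the total durations in the two caps. They are one-sided stable, and Eq.~(\ref{neg}) applies.

The second factor involves the ratio of sum to maximum studied by Darling \cite{Darling}. The variable $\mathcal E=M^{-\gamma}/\Gamma(1-\gamma)$ is exponential with mean one, and
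\begin{equation*}
\E\big[e^{\lambda(Z_0-M)/M}\,\big|\,M\big]=\exp\!\left(\gamma\,\mathcal E\int_0^1\frac{e^{\lambda u}-1}{u^{1+\gamma}}\,du\right).
\end{equation*}
This has a finite mean for small $\lambda>0$.

The expression (\ref{E3}) is thus integrable, which proves $\Phi_{\rm v}\le C(1-|y|)^{\gamma-1}$. As $y\to n$ with the Poisson points held fixed, we have $v\to n$, $W\to1$ and $\tau\to\infty$. Equation (\ref{E2}) then gives $1-|y|\simeq(1-W)\chi$. By dominated convergence,
\begin{equation*}
(1-|y|)^{1-\gamma}\Phi_{\rm v}(y)\to c\,h(n)\,\E(Z_0-n\cdot Z)^{-\gamma}.
\end{equation*}
The variable $Z_0-n\cdot Z$ is one-sided stable, with $\langle(1-n\cdot v)^\gamma\rangle$ in place of $a_+$. Equation (\ref{neg}) with $\nu=\gamma$, together with $c/\Gamma(1+\gamma)=\sin(\pi\gamma)/\pi$, gives Eq.~(\ref{front}).

\end{document}
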